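\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\tw}{\mathrm{tw}}

\title{A short proof of the lower bound for Ramsey numbers\\ of bounded degree hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brada\v{c}, Hunter and Sudakov showed that for every $k\ge 2$, every large $\Delta$ and every $n\ge\Delta$, some $n$-vertex $k$-uniform hypergraph of maximum degree at most $\Delta$ has $4$-color Ramsey number at least $\tw_k(c_k\Delta)\cdot n$, where $\tw_k$ is the tower function and $c_k>0$. We give a short, self-contained proof of this theorem that needs neither expanders nor random hypergraphs. Our hypergraph is explicit: take $\Theta_k(\Delta)$ disjoint sets of constant size, place a clique on the union of every two of them, and add a tight path through all $n$ vertices.
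\end{abstract}

\section{Introduction}

For a $k$-uniform hypergraph $H$ (a $k$-graph), let $r(H;q)$ be the least $N$ such that, however the $k$-subsets of an $N$-element set are colored with $q$ colors, one color contains a copy of $H$. Ramsey~\cite{ramsey} showed that this number is finite. For cliques it grows like a tower. Write $\tw_1(x)=x$ and $\tw_k(x)=2^{\tw_{k-1}(x)}$. Then $r(K_n^{(k)};4)=\tw_k(\Theta_k(n))$, where the upper bound is due to Erd\H{o}s and Rado~\cite{ER} and the lower bound combines the random coloring of Erd\H{o}s~\cite{erdos} with the stepping-up lemma of Erd\H{o}s and Hajnal (see~\cite{GRS}).

Sparse graphs behave very differently. By a theorem of Chv\'atal, R\"odl, Szemer\'edi and Trotter~\cite{CRST}, an $n$-vertex graph of maximum degree $\Delta$ has Ramsey number $O_{\Delta,q}(n)$. Graham, R\"odl and Ruci\'nski~\cite{GRR} showed that the implied constant must be exponential in $\Delta$, already for two colors, and Dragani\'c and Sudakov~\cite{DS} recently proved a matching upper bound of $2^{O_q(\Delta)}n$.

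The linear bound was extended to hypergraphs by Cooley, Fountoulakis, K\"uhn and Osthus~\cite{CFKO1,CFKO2} and, for $k=3$, independently by Nagle, Olsen, R\"odl and Schacht~\cite{NORS}. It is now known that $r(H;q)\le\tw_k(O_{k,q}(\Delta))\cdot n$ for every $n$-vertex $k$-graph $H$ of maximum degree $\Delta$. This was proved for $k\ge4$ by Conlon, Fox and Sudakov~\cite{CFS} and for $k=3$ in~\cite{DS}.

Matching lower bounds for four colors were first found when $n=\Theta(\Delta)$: in~\cite{CFS} for $k=3$, and for all $k$ by Brada\v{c}, Fox and Sudakov~\cite{BFS}, who used paths in expander graphs. Answering a question from~\cite{CFS}, Brada\v{c}, Hunter and Sudakov~\cite{BHS} then covered all $n\ge\Delta$.

\begin{theorem}[\cite{BHS}]\label{thm:main}
For every $k\ge2$ there is $c_k>0$ with the following property. For all integers $n\ge\Delta\ge1/c_k$, there is a $k$-graph $H$ with $n$ vertices and maximum degree at most $\Delta$ such that $r(H;4)\ge\tw_k(c_k\Delta)\cdot n$.
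\end{theorem}

The hypergraph in~\cite{BHS} is the union of a random $k$-graph and many randomly placed copies of a gadget built from an expander. Its analysis tracks both parts through an induction on the uniformity, ends with a weighted lemma from~\cite{GRR}, and relies on~\cite{BFS} when $n$ is small. The recent two-color bound of Fan and Lin~\cite{FL} follows the same scheme.

In this note we prove Theorem~\ref{thm:main} without any of these tools. The main new point is that the classical stepping-up argument already works for a very sparse hypergraph, made of constant-size cliques placed on the unions of pairs of parts. This also gives a short proof of the lower bound in~\cite{BFS}. The factor $n$ then comes from connectivity alone, and a tight path is enough to provide it. Randomness enters only through the coloring of Erd\H{o}s, and all $n\ge\Delta$ are treated at once.

\section{Proof of Theorem~\ref{thm:main}}

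\subsection{Setup}

We write $[n]=\{1,\dots,n\}$ and $[0,M)=\{0,\dots,M-1\}$. For distinct integers $x,y\ge0$, let $\delta(x,y)$ be the largest $i\ge 0$ such that the binary expansions of $x$ and $y$ differ in the coefficient of $2^i$. If $x,y\in[0,2^M)$, then $\delta(x,y)\in[0,M)$. For $x<y<z$ we have the two standard properties:
\begin{enumerate}[label=P\arabic*),ref=P\arabic*]
\item\label{P1} $\delta(x,y)\ne\delta(y,z)$.
\item\label{P2} $\delta(x,z)=\max\{\delta(x,y),\delta(y,z)\}$.
\end{enumerate}
Indeed, $y$ has digit $1$ in position $\delta(x,y)$ and digit $0$ in position $\delta(y,z)$, and the higher of these two positions is the highest one where $x$ and $z$ differ.

The \emph{$\delta$-sequence} of a set $X=\{x_1<\dots<x_r\}$ is $(\delta_1,\dots,\delta_{r-1})$, where $\delta_i=\delta(x_i,x_{i+1})$. Call $X$ \emph{rising} if this sequence is strictly increasing and \emph{falling} if it is strictly decreasing. Thus a set is both rising and falling exactly when it has at most two elements. From~\ref{P2} we get:
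\begin{enumerate}[label=P\arabic*),ref=P\arabic*,start=3]
\item\label{P3} For $i<j$, we have $\delta(x_i,x_j)=\delta_i$ if $X$ is falling, and $\delta(x_i,x_j)=\delta_{j-1}$ if $X$ is rising. In particular, subsets of falling sets are falling and subsets of rising sets are rising.
\end{enumerate}

Fix an integer $\ell\ge2$ and let $M_k=\tw_k(\ell)$. We recall the Erd\H{o}s--Hajnal colorings $\phi_k$ of the $k$-subsets of $[0,M_k)$ with colors $1,2,3,4$. The coloring $\phi_2$ uses only colors $1$ and $2$ and has no monochromatic $K_{2\ell}$. It exists~\cite{erdos} because the expected number of such cliques in a random coloring is
\[
2\binom{2^\ell}{2\ell}2^{-\binom{2\ell}{2}}\le\frac{2^{\ell+1}}{(2\ell)!}<1.
\]
By~\ref{P1}, every triple $X$ is rising or falling, and we set
\[
\phi_3(X)=\begin{cases}
\phi_2(\{\delta_1,\delta_2\})&\text{if $X$ is rising,}\\
\phi_2(\{\delta_1,\delta_2\})+2&\text{if $X$ is falling.}
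\end{cases}
\]
For $k\ge4$ and a $k$-set $X$, we set
\[
\phi_k(X)=\begin{cases}
\phi_{k-1}(\{\delta_1,\dots,\delta_{k-1}\})&\text{if $X$ is rising or falling,}\\
1&\text{if $X$ is neither and }\delta_1<\delta_2,\\
2&\text{if $X$ is neither and }\delta_1>\delta_2.
\end{cases}
\]

\subsection{Proof outline}

The following hypergraph replaces the expander gadgets of~\cite{BFS,BHS}.

\begin{defn}
For $m\ge2$, the $k$-graph $Q_k(m,t)$ has as its vertex set the union of $m$ disjoint \emph{parts} $A_1,\dots,A_m$, each of size $t$. Its edges are all $k$-subsets of the sets $A_i\cup A_j$ with $i\ne j$.
\end{defn}

For fixed $k$ and $t$, all degrees are $O(m)$. Note that $Q_2(m,1)=K_m$. Also, $Q_3(m,2)$ is close to the example in~\cite{CFS}, whose edges consist of an edge of a cycle and one more vertex; here a matching takes the place of the cycle.

The classical argument shows that a monochromatic clique in $\phi_k$ is, apart from a few vertices, a rising piece next to a falling piece. It then passes to the $\delta$-sequence of the larger piece. We want to do this in all the cliques $A_i\cup A_j$ at once, so the vertices we keep in $A_i$ must not depend on $j$. To arrange this, we first shrink the parts so that they all have the same direction, say falling. A rising piece can then contain only two extreme elements of each part, and deleting these makes the union of every two parts falling. This turns a monochromatic $Q_k$ into a monochromatic $Q_{k-1}$.

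To gain the factor $n$ we blow up $\phi_k$, as in~\cite{BHS}, but with classes of size $n-1$ rather than $\Theta(n/\Delta)$. This follows the classical construction of Chv\'atal and Harary~\cite{CH} for connected graphs. If one edge of $Q_k$ falls inside a class, the tight path pulls all $n$ vertices into that class, which is impossible. Otherwise, we can pass to subsets of the parts whose vertices lie in distinct classes and recover a monochromatic $Q_k$ in $\phi_k$. In this last step we compare two edges through the same pair of vertices, a device also used in~\cite{BFS,BHS}. The observation that a clique meets each class in fewer than $k$ vertices is used similarly in~\cite{FL}.

\subsection{Technical lemmas}

The first lemma is the usual observation behind the stepping-up lemma.

\begin{lemma}\label{lem:split}
Let $k\ge3$, and let $X\subseteq[0,M_k)$ be a set of at least $k$ elements whose $k$-subsets all have the same color under $\phi_k$. Let $Y\subseteq X$ avoid the $k$ largest elements of $X$. Then $Y$ can be partitioned into an initial and a final segment (possibly empty), one rising and the other falling.
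\end{lemma}

\begin{proof}
If $k=3$, the color of a triple determines whether it is rising or falling, so $Y$ itself is rising or falling.

Let $k\ge4$ and $Y=\{y_1<\dots<y_r\}$, with $\delta$-sequence $(\delta_1,\dots,\delta_{r-1})$. Call $i$ a \emph{peak} if $\delta_{i-1}<\delta_i>\delta_{i+1}$ and a \emph{valley} if $\delta_{i-1}>\delta_i<\delta_{i+1}$. The elements $y_{i-1},y_i,y_{i+1},y_{i+2}$ together with the $k-4$ largest elements of $X$ form a $k$-set, which has color $1$ if $i$ is a peak and color $2$ if $i$ is a valley. So peaks and valleys cannot both occur. By~\ref{P1}, consecutive terms of the sequence are distinct, so peaks and valleys alternate. Hence at most one index is a peak or a valley. If there is no such index, $Y$ is rising or falling. If $i$ is such an index, cut $Y$ between $y_i$ and $y_{i+1}$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:step}
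Let $k\ge3$, $m\ge2$ and $t\ge1$. If $\phi_k$ contains a monochromatic $Q_k(2m,2t+k+10)$, then $\phi_{k-1}$ contains a monochromatic $Q_{k-1}(m,t)$.
\end{lemma}

\begin{proof}
Let the given copy have parts $A_1,\dots,A_{2m}$ and color $q$. Delete the $k$ largest elements of $A_i$. By Lemma~\ref{lem:split} with $X=A_i$, the remaining $2t+10$ elements contain a rising or falling set $B_i$ of size $t+5$. After relabeling, $B_1,\dots,B_m$ are all falling or all rising. Suppose first that they are falling. For $i\in[m]$, delete the two smallest and the two largest elements of $B_i$, leaving a set $C_i$ of size $t+1$.

We claim that $C_i\cup C_j$ is falling for all distinct $i,j\in[m]$. The set $B_i\cup B_j$ avoids the $k$ largest elements of $A_i\cup A_j$, so Lemma~\ref{lem:split} splits it into a rising segment $R$ and a falling segment $F$. By~\ref{P3}, the set $R\cap B_i$ is both rising and falling, so it has at most two elements. It is an initial or final segment of $B_i$, and therefore misses $C_i$. Likewise $R$ misses $C_j$. Thus $C_i\cup C_j\subseteq F$, which proves the claim.

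Let $z_i=\max C_i$. For $x\in C_i\setminus\{z_i\}$ define $f(x)=\delta(x,z_i)\in[0,M_{k-1})$, and let $D_i=f(C_i\setminus\{z_i\})$. We show that $D_1,\dots,D_m$ are the parts of the desired copy.

Fix distinct $i,j\in[m]$, and put $W=(C_i\cup C_j)\setminus\{z_i,z_j\}$ and $z=\max\{z_i,z_j\}$. Since $C_i\cup C_j$ is falling, \ref{P3} shows that $f$ is strictly decreasing on $W$ and that
\[
\delta(x,y)=f(x)\qquad\text{whenever $x\in W$, $y\in C_i\cup C_j$ and $x<y$.}
\]
In particular, $D_i$ and $D_j$ are disjoint and have size $t$. Any $(k-1)$-subset of $D_i\cup D_j$ can be written as $S=\{f(x_1),\dots,f(x_{k-1})\}$ with $x_1<\dots<x_{k-1}$ in $W$. The falling set $\{x_1,\dots,x_{k-1},z\}\subseteq A_i\cup A_j$ has color $q$, and its $\delta$-sequence is $(f(x_1),\dots,f(x_{k-1}))$. Hence $\phi_{k-1}(S)=q$ if $k\ge4$, and $\phi_{k-1}(S)=q-2$ if $k=3$. This color does not depend on $S$, $i$ or $j$, as required.

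If $B_1,\dots,B_m$ are rising, the same argument shows that every $C_i\cup C_j$ is rising. We then take $z_i=\min C_i$ and $z=\min\{z_i,z_j\}$. Now $f$ is strictly increasing on $W$, the rising set $\{z,x_1,\dots,x_{k-1}\}$ has $\delta$-sequence $(f(x_1),\dots,f(x_{k-1}))$, and so $\phi_{k-1}(S)=q$.
\end{proof}

Define $t_2=1$ and $t_k=2t_{k-1}+k+10$ for $k\ge3$.

\begin{lemma}\label{lem:core}
For every $k\ge2$, the coloring $\phi_k$ contains no monochromatic $Q_k(2^{k-1}\ell,t_k)$.
\end{lemma}

\begin{proof}
For $k=2$ this is the defining property of $\phi_2$, since $Q_2(2\ell,1)=K_{2\ell}$. The general case follows by induction from Lemma~\ref{lem:step}.
\end{proof}

The hypergraph in Lemma~\ref{lem:core} has $O_k(\ell^2)$ edges and $4$-color Ramsey number greater than $\tw_k(\ell)$, so we have already recovered the lower bound of~\cite{BFS}.

\subsection{The construction}

Fix $k\ge2$ and set
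\[
s=k(t_k+k),\qquad K=(4s)^{k-1},\qquad c_k=\frac1{3K}.
\]
These numbers depend only on $k$. Given $n\ge\Delta\ge1/c_k$, let $\ell=\lfloor\Delta/K\rfloor\ge3$ and $m=2^{k-1}\ell$. Then
\[
ms\le m(2s)^{k-1}=K\ell\le\Delta\le n.
\]
So we can choose disjoint intervals $A_1,\dots,A_m\subseteq[n]$, each of $s$ integers. Let $H$ be the $k$-graph on $[n]$ whose edges are
\begin{itemize}
\item the edges of $Q_k(m,s)$ with parts $A_1,\dots,A_m$, and
\item all sets of $k$ consecutive integers in $[n]$ (the tight path).
\end{itemize}
Every vertex has degree at most $(m-1)\binom{2s-1}{k-1}+k\le m(2s)^{k-1}\le\Delta$.

Next we define a $4$-coloring $\Psi$ of the $k$-subsets of $[0,M_k)\times[n-1]$. A $k$-set whose first coordinates are $x_1\le\dots\le x_k$ receives the color
\[
\begin{cases}
\phi_k(\{x_1,\dots,x_k\})&\text{if $x_1,\dots,x_k$ are distinct,}\\
1&\text{if }x_1=x_2<x_k,\\
2&\text{if $x_1<x_2$ but $x_2,\dots,x_k$ are not all distinct,}\\
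3&\text{if }x_1=x_k.
\end{cases}
\]

\subsection{Proof of Theorem~\ref{thm:main}}

It suffices to show that $\Psi$ contains no monochromatic copy of $H$. Indeed, we have $\tw_k(\ell)\ge2\tw_k(\ell-1)$ and $\ell-1\ge\Delta/K-2\ge c_k\Delta$, so this gives
\[
r(H;4)>\tw_k(\ell)\cdot(n-1)\ge\tw_k(\ell-1)\cdot n\ge\tw_k(c_k\Delta)\cdot n.
\]
Suppose that there is a monochromatic copy, and let $h(v)\in[0,M_k)$ be the first coordinate of the image of $v\in[n]$. Each value of $h$ is taken at most $n-1$ times.

\begin{claim}\label{cl:constant}
For distinct $i,j\in[m]$, the map $h$ takes each value fewer than $k$ times on $A_i\cup A_j$.
\end{claim}

\begin{proof}
Suppose that $U=h^{-1}(x)$ contains $k$ vertices of $A_i\cup A_j$. They form an edge, so the copy has color $3$. An edge with exactly $k-1$ vertices in $U$ would have color $1$ or $2$: for $k\ge3$ this follows from the definition of $\Psi$, and for $k=2$ it holds because $\phi_2$ uses only these two colors. Hence every edge with at least $k-1$ vertices in $U$ lies in $U$.

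Since $A_i\cup A_j$ is a clique, it follows that $A_i\cup A_j\subseteq U$. In particular, $U$ contains $k$ consecutive integers. Moving along the tight path one vertex at a time in both directions, we get $U=[n]$. This contradicts $|U|\le n-1$.
\end{proof}

By Claim~\ref{cl:constant}, $|h(A_i)|\ge s/k=t_k+k$ for each $i$. Choose a set $B_i\subseteq h(A_i)$ of size $t_k$ that avoids the smallest element and the $k-2$ largest elements of $h(A_i)$.

\begin{claim}\label{cl:disjoint}
The sets $B_1,\dots,B_m$ are pairwise disjoint.
\end{claim}

\begin{proof}
Suppose that $x\in B_i\cap B_j$ with $i\ne j$, and take $u\in A_i$ and $v\in A_j$ with $h(u)=h(v)=x$. For $k=2$ this contradicts Claim~\ref{cl:constant}. For $k\ge3$, the choice of $B_i$ gives vertices $w_0,\dots,w_{k-2}\in A_i$ with
\[
h(w_0)<x<h(w_1)<\dots<h(w_{k-2}).
\]
Then the edge $\{u,v,w_1,\dots,w_{k-2}\}$ has color $1$, while the edge $\{w_0,u,v,w_1,\dots,w_{k-3}\}$ has color $2$, a contradiction.
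\end{proof}

Finally, for $i\ne j$, every $k$-subset $S$ of $B_i\cup B_j$ equals $h(e)$ for some $k$-set $e\subseteq A_i\cup A_j$. The set $e$ is an edge of $H$ on which $h$ is injective, so $\phi_k(S)$ is the color of our copy of $H$. Thus $B_1,\dots,B_m$ are the parts of a monochromatic $Q_k(2^{k-1}\ell,t_k)$ in $\phi_k$. This contradicts Lemma~\ref{lem:core} and proves Theorem~\ref{thm:main}.\qed

\end{document}
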